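# Moderate deviations and exponential bounds for self-normalized $U$-statistics with arbitrary kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cramér-type theorems for Studentized $U$-statistics under finitely many moments assume that the kernel is dominated pointwise by its linear projections, and the normal approximation reaches only $x=o(n^{1/6})$. We show that domination cannot be dropped for the jackknife statistic. We then remove both restrictions by a different self-normalization: the least cost of reweighting the observations so that the $U$-statistic equals its null value. For every nondegenerate kernel with a finite $p$th moment, $2<p\le\infty$, this statistic has normal tails with vanishing relative error for $x=o(n^{1/2-1/p})$, and this range is sharp. For nonnegative kernels with only a finite mean, we also prove a tail bound with the optimal exponent at every sample size. It gives false discovery rate control for any number of two-sample tests under arbitrary dependence.

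## 1. Introduction

The $U$-statistics of Hoeffding (1948) include most classical two-sample tests. When $m$ such tests are run together, the decisive $p$-values are of order $1/m$. The normal approximation must then have small relative error at $x\approx\sqrt{2\log m}$. The range of a Cramér-type theorem therefore determines how many hypotheses can be tested [Fan, Hall and Yao (2007), Liu and Shao (2014)].

For sums, self-normalization makes a few moments sufficient. Jing, Shao and Wang (2003) obtained the range $x=o(n^{1/2-1/p})$ under a $p$th moment, $2<p\le3$. Wang (2011) and Gao, Shao and Shi (2022) added skewness corrections.

For Studentized $U$-statistics, Vandemaele and Veraverbeke (1985) used conditions on all moments of the kernel. Lai, Shao and Wang (2011) and Shao and Zhou (2016) reached the range known for sums by assuming that the kernel is dominated by its projections. Chang, Shao and Zhou (2016) did the same for two samples. They left open the region between $n^{1/6}$ and $n^{1/2}$, and asked whether the second-order accuracy of the bootstrap can be achieved in multiple testing with $U$-statistics. A recent high-dimensional extension (arXiv:2612.09435) also works in the range $o(n^{1/6})$.

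This paper gives a self-normalized theory for $U$-statistics that needs only moments of the kernel.

- Without domination, the jackknife statistic can have a polynomial tail, whichever finite moment is assumed (Proposition 2.1).
- A reweighting statistic satisfies a Cramér-type theorem for arbitrary kernels and every $p>2$ (Theorem 2.2). No skewness term appears, and the statistic does not depend on $p$ or on a truncation level.
- For nonnegative kernels, the empirical likelihood ratio and the jackknife statistic obey exponential bounds at every sample size, under a first moment alone (Theorem 2.3 and Corollary 2.4).

The common tool is a Jensen inequality for the capacity of a random multi-affine polynomial (Lemma A.1).

Several ingredients have earlier sources. Reweighting is the idea of empirical likelihood [Owen (2001)], which was applied to $U$-statistics by Wood, Do and Broom (1996) and Jing, Yuan and Zhou (2009). The good large deviation behavior of likelihood roots is discussed by Mykland (1999). Capacity is due to Gurvits (2008), and the induction in Lemma A.1 resembles Maurey's (1991) tensorization of infimum convolutions. Our treatment of large kernel values is a weighted form of the deletion method of Janson and Ruciński (2004).

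Section 2 states the main results, Section 3 applies them to multiple testing, and Section 4 is a discussion. All proofs are in the Appendix.

## 2. Moderate deviations for self-normalized $U$-statistics

### 2.1. A review of Studentized two-sample $U$-statistics

Let $(Z_i)_{i\in I_1}$ and $(Z_i)_{i\in I_2}$ be independent i.i.d. samples of sizes $n_1,n_2\ge2$. Let $h$ be a kernel of order $(s_1,s_2)$, symmetric within each sample, with $s_j\le n_j$. Put
$$I=I_1\cup I_2,\quad N=n_1+n_2,\quad n=n_1\wedge n_2,\quad s=s_1+s_2,\quad \Lambda=\min_j n_j/s_j .$$
Let $\mathcal S$ consist of the subsets of $I$ with $s_j$ elements in $I_j$ for $j=1,2$. For a kernel $f$ and weights $w=(w_i)_{i\in I}$, define
$$U_f(w)=\frac1{|\mathcal S|}\sum_{S\in\mathcal S}f(Z_S)\,w_S,\qquad w_S=\prod_{i\in S}w_i .$$
The usual $U$-statistic is $U=U_h(\mathbf 1)$, with mean $\theta$.

For $i\in I_j\cap S$, let $h_j(Z_i)=\mathbb E\{h(Z_S)\mid Z_i\}$, with variance $\sigma_j^2$. Let $q_i$ be the average of $h(Z_S)$ over the sets $S\ni i$. Set
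$$\sigma_{\bar n}^2=\sum_{j}\frac{s_j^2\sigma_j^2}{n_j},\qquad \hat\sigma_{\bar n}^2=\sum_j\frac{s_j^2}{n_j(n_j-1)}\sum_{i\in I_j}(q_i-U)^2,\qquad \hat U=\frac{U-\theta}{\hat\sigma_{\bar n}} .$$

Theorem 2.2 of Chang, Shao and Zhou (2016) gives $\mathbb P(\hat U\ge x)\sim1-\Phi(x)$ for $0\le x=o(n^{1/2-1/p})$. It assumes $p$th moments of the projections, $2<p\le3$, and the pointwise bound
$$\{h(z_S)-\theta\}^2\le c_0\Big[c_1+\sum_j\sum_{i\in S\cap I_j}\{h_j(z_i)-\theta\}^2\Big]. \tag{2.1}$$
Even $h(x;y)=xy$ violates (2.1) when both samples are unbounded. No finite moment can replace this condition.

**Proposition 2.1.** *Fix $p>2$ and $n_1=n_2=n$. Let both samples have the law $\mathbb P(Z=t)\propto t^{-p-2}$, $t=1,2,\dots$, and let*
$$h(x;y)=x+y-x^2\,1\{x=y\}.$$
*Then $\mathbb E|h|^p<\infty$ and $\sigma_1,\sigma_2>0$. For some $c>0$ and all large $n$,*
$$\mathbb P(\hat U\ge c\sqrt n)\ge c\,n^{-2p-4}.$$
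*In particular, $\mathbb P(\hat U\ge x)/\{1-\Phi(x)\}\to\infty$ at $x=\sqrt{(4p+9)\log n}$.*

In this example two observations can shift $U$ by a constant while their contributions to the $q_i$ cancel. The jackknife sees only the gradient of $U_h(w)$ at $w=\mathbf 1$, so it misses them.

### 2.2. Self-normalization by reweighting

The self-normalized sum $|\sum X_i|/(\sum X_i^2)^{1/2}$ is the Euclidean distance from $\mathbf 1$ to the hyperplane $\{w:\sum w_iX_i=0\}$. We carry this description over to $U$-statistics, with a likelihood cost in place of the squared distance.

Let $\rho(u)=u-1-\log u$ on $[1/2,2]$, and continue $\rho$ to $[0,1/2]$ by its second-order Taylor polynomial at $1/2$. Then $1/4\le\rho''\le4$ and $\rho(0)<2$. Put $D(w)=\sum_i\rho(w_i)$ and
$$R=\operatorname{sgn}(U-\theta)\Big[2\min\{D(w):\ w\in[0,2]^I,\ U_{h-\theta}(w)=0\}\Big]^{1/2}. \tag{2.2}$$
The constraint set contains $w=0$, so $R$ is always defined. It is unchanged when $h-\theta$ is multiplied by a positive constant.

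**Theorem 2.2.** *Let $2<p\le\infty$, and suppose that*
$$0<\|h-\theta\|_p\le A\sqrt n\,\sigma_{\bar n}<\infty . \tag{2.3}$$
*For every $x_0>0$ there are $c,C>0$, depending only on $p,s,A$ and $x_0$, such that*
$$\left|\frac{\mathbb P(R\ge x)}{1-\Phi(x)}-1\right|\le C\left(\frac{x^p}{n^{p/2-1}}+\frac{x}{\sqrt n}\right)$$
*for $x_0\le x\le c\,n^{1/2-1/p}$. When $p=\infty$, the first term on the right is omitted. In particular, the ratio tends to $1$ uniformly in $x\in[0,o(n^{1/2-1/p}))$.*

The lower tail follows by applying the theorem to $-h$. If $\sigma_1,\sigma_2>0$, then (2.3) holds with $A=\|h-\theta\|_p/(\sigma_1\wedge\sigma_2)$, so it asks only for a finite $p$th moment. That moment is implied by the assumptions under which (2.1) was used.

For the two-sample mean and for $h(x;y)=xy$, a $p$th moment of the data suffices. For the Mann–Whitney, Lehmann and Kochar kernels, the theorem covers the whole range $x=o(\sqrt n)$. The two populations need not coincide.

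**Remark 2.1.** For fixed populations satisfying (2.3), $R-\hat U\to0$ in probability. The two statistics therefore have the same power against contiguous alternatives.

**Remark 2.2.** The range is sharp. For each finite $p$ there are populations, depending on $n$ and satisfying (2.3) with a fixed $A$, for which the ratio tends to infinity whenever $n^{1/2-1/p}\ll x\ll n^{1/2}$.

### 2.3. A finite-sample inequality

Now let $h\ge0$. Any kernel with a known lower bound can be shifted to this case. For $\theta>0$, define the one-sided empirical log-likelihood ratio
$$\ell(\theta)=\min\Big\{-\sum_i\log w_i:\ w_i>0,\ \ \sum_{i\in I_j}w_i\le n_j\ (j=1,2),\ \ U_h(w)\le\theta\Big\}. \tag{2.4}$$
This is a convex program in the variables $\log w_i$.

**Theorem 2.3.** *Let $h\ge0$, and let the $Z_i$ be independent, not necessarily identically distributed, with $\mathbb EU\le\theta$. Write $\ell=\ell(\theta)$ and*
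$$\mathcal E(\theta)=\frac{(e^{\ell}-1)\,1\{\ell\ge1\}}{2\ell\,\log(1+2N)} ,$$
*with $\mathcal E(\theta)=0$ when $\ell=0$. Then $\mathbb E\,\mathcal E(\theta)\le1$. Consequently, for all sample sizes and all $y\ge1$,*
$$\mathbb P(\ell\ge y)\le\frac{2y\log(1+2N)}{e^y-1}. \tag{2.5}$$

Degenerate kernels and infinite variances are allowed, and the bound does not depend on the order of the kernel.

The exponent cannot be improved. Take $h(x;y)=x$ and $n_1\le n_2$, and let the first sample have mean $\theta$ and values in $\{0,\theta e^{y/n_1}\}$. With probability $e^{-y}$ all its values are positive, and then $\ell\ge y$.

The theorem also controls the jackknife statistic.

**Corollary 2.4.** *Under the assumptions of Theorem 2.3, for all $y\ge1$,*
$$\mathbb P\Big(U-\theta>\hat\sigma_{\bar n}\sqrt{2y}+\frac{y}{\Lambda}\max_i q_i\Big)\le\frac{2y\log(1+2N)}{e^y-1}.$$

The leading term is the Gaussian one, with the jackknife variance and the sharp constant $\sqrt2$. The Bernstein-type inequalities of Arcones (1995) and Maurer (2019), and the empirical version of Peel, Anthoine and Ralaivola (2010), require bounded kernels.

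For a single sample mean, more is known. There $\mathbb P(\ell\ge y)\le e^{-y}$, and Vlassis and Thomas (2026) proved the validity of Gaffke's still smaller $p$-value; see Ming et al. (2026). Their argument concerns linear statistics.

## 3. Multiple testing via self-normalized two-sample tests

Suppose each of $m\ge2$ features has its own two samples, kernel $h^{(k)}$, parameter $\theta_k$ and null value $\theta_k^0$. Let $m_0$ be the number of true null hypotheses, and fix $\alpha\in(0,1)$. FDR denotes the false discovery rate.

### 3.1. Normal calibration

To test $\theta_k=\theta_k^0$, compute $R_k$ from (2.2) with $\theta=\theta_k^0$, and set $\hat p_k=2\{1-\Phi(|R_k|)\}$.

**Theorem 3.1.** *Suppose the features are independent, and the null features satisfy (2.3) with common $p$ and $A$. If $\log m=o(n^{1-2/p})$, then the procedure of Benjamini and Hochberg (1995) satisfies*
$$\mathrm{FDR}=\frac{m_0}{m}\,\alpha\,\Big[1+O\Big\{n\Big(\frac{\log m}{n}\Big)^{p/2}+\Big(\frac{\log m}{n}\Big)^{1/2}\Big\}\Big].$$
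*The first error term is omitted when $p=\infty$.*

No condition on the signals is needed. Chang, Shao and Zhou (2016) obtained $\log m=o(n^{1/3})$ for the Mann–Whitney test. For the two-sample $t$-test they obtained $\log m=o(n^{1/2})$, using six moments and a regularized bootstrap. Theorem 3.1 gives $o(n)$ and $o(n^{2/3})$ in these two cases, without resampling.

### 3.2. FDR control under arbitrary dependence

For nonnegative kernels, consider the null hypotheses $\theta_k\le\theta_k^0$, where $\theta_k^0>0$. Let $\mathcal E_k=\mathcal E(\theta_k^0)$ be computed from feature $k$, and order these values as $\mathcal E_{(1)}\ge\dots\ge\mathcal E_{(m)}$. Following Wang and Ramdas (2022), reject the hypotheses with the $\hat k$ largest values, where
$$\hat k=\max\{k:\mathcal E_{(k)}\ge m/(\alpha k)\},\qquad\max\emptyset=0 .$$

**Theorem 3.2.** (i) *For all $n_1,n_2,m$, and any dependence between the features, $\mathrm{FDR}\le\alpha m_0/m$.*

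(ii) *Suppose that the squared kernels are uniformly integrable and that $n\sigma_{\bar n,k}^2$ is bounded away from zero. Suppose also that $\log m=o(n)$ and $\log\log N=o(\log m)$. Fix $\delta>0$. Uniformly over the features with*
$$\theta_k-\theta_k^0\ge(1+\delta)\,\sigma_{\bar n,k}\sqrt{2\log m},$$
*the probability of rejection tends to $1$.*

The threshold in (ii) is that of the Bonferroni test for Gaussian statistics with known variances. For kernels in $[0,1]$, two-sided tests are obtained by averaging the values of $\mathcal E$ for $h$ and $1-h$.

## 4. Discussion

The domination condition and the barrier at $n^{1/6}$ are consequences of the choice of Studentizer. With reweighting, a moment condition on the kernel is enough, and the range keeps growing with the number of moments. The proofs apply, with only notational changes, to one sample or to any fixed number of samples.

Three limitations remain. The minimization in (2.2) is not convex in general, unlike that in (2.4), and we have not studied its computation. We do not know whether the factor $y\log N$ in (2.5) can be removed. Finally, Theorem 3.1 assumes independent features, while the procedure of Theorem 3.2 allows any dependence but is conservative.

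## Appendix: Proofs

### A.1. A capacity inequality

Let $P(w)=\sum_{T\subseteq I}f_T\,w_T$ be a multi-affine polynomial with nonnegative coefficients. Define
$$\operatorname{Cap}(P)=\inf_{w\in(0,\infty)^I}\frac{e^{P(w)}}{\prod_iw_i}.$$

**Lemma A.1.** *Let the $Z_i$ be independent, and let each $f_T$ be an integrable nonnegative function of $Z_T$. Then*
$$\mathbb E\operatorname{Cap}(P)\le\operatorname{Cap}(\mathbb EP)\le e^{\mathbb EP(\mathbf 1)}.$$

*Proof.* The infimum may be taken over rational $w$, so it is measurable. Fix $i$ and write $P=P_0+w_iP_1$, where $P_0$ and $P_1$ do not involve $w_i$. Since $\inf_{u>0}e^{ub}/u=eb$ for $b\ge0$,
$$\operatorname{Cap}(P)=\inf_{(w_l)_{l\ne i}}\frac{e^{1+P_0}\,P_1}{\prod_{l\ne i}w_l}.$$
The polynomial $P_0$ does not depend on $Z_i$, and the expression under the infimum is linear in $P_1$. Writing $\mathbb E_i$ for integration over $Z_i$, we get $\mathbb E_i\operatorname{Cap}(P)\le\operatorname{Cap}(\mathbb E_iP)$.

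The polynomial $\mathbb E_iP$ again satisfies the hypothesis, so we may integrate the variables one at a time. The last inequality follows by taking $w=\mathbf 1$. ∎

### A.2. Proof of Theorem 2.3

For $0\le\lambda\le\Lambda$, put $\nu_j=1-s_j\lambda/n_j\ge0$ and
$$g(\lambda)=\inf_{w>0}\Big[-\sum_i\log w_i+\lambda\Big\{\frac{U_h(w)}{\theta}-1\Big\}+\sum_j\nu_j\Big(\sum_{i\in I_j}w_i-n_j\Big)\Big].$$
Apply Lemma A.1 to $P(w)=\lambda U_h(w)/\theta+\sum_j\nu_j\sum_{i\in I_j}w_i$. This gives
$$\mathbb Ee^{g(\lambda)}\le1 . \tag{A.1}$$
The function $g$ is an infimum of affine functions of $\lambda$, so it is concave. Also $g(0)=0$.

Program (2.4) is convex in $\log w$, is strictly feasible, and attains its minimum at some $w$. Hence there are Lagrange multipliers $\hat\lambda,\hat\nu_1,\hat\nu_2\ge0$, with complementary slackness, such that
$$1=\hat\lambda r_i+\hat\nu_jw_i\quad(i\in I_j),\qquad r_i=w_i\,\partial_iU_h(w)/\theta .$$
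Here $0\le r_i\le1$ and $\sum_{i\in I_j}r_i=s_jU_h(w)/\theta\le s_j$. Summing over $I_j$ gives $n_j=s_j\hat\lambda+\hat\nu_jn_j$. Thus $\hat\lambda\le\Lambda$, the multipliers have the form used in $g$, and $\ell=g(\hat\lambda)$.

Next we bound $\hat\lambda$ from below. Since $\hat\nu_j\le1$, we have $w_i\ge1-\hat\lambda r_i$. If $\hat\lambda<1$, convexity gives $-\log w_i\le-r_i\log(1-\hat\lambda)$, and so $\ell\le-s\log(1-\hat\lambda)$. Therefore $\ell\ge1$ implies
$$\hat\lambda\ge1-e^{-1/s}\ge a:=1/(s+1).$$

By concavity, $g(\lambda)\ge\ell\lambda/\hat\lambda$ on $[0,\hat\lambda]$. On the event $\{\ell\ge1\}$,
$$\int_0^\Lambda\frac{e^{g(\lambda)}}{\lambda+a}\,d\lambda\ge\frac{\hat\lambda}{\hat\lambda+a}\cdot\frac{e^\ell-1}{\ell}\ge\frac{e^\ell-1}{2\ell}.$$
By (A.1), the left side has mean at most $\log\{1+(s+1)\Lambda\}\le\log(1+2N)$. This proves $\mathbb E\mathcal E\le1$. Markov's inequality gives (2.5), because $(e^u-1)/u$ is increasing. ∎

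### A.3. Proof of Corollary 2.4

Let $q^*=\max_iq_i$. We show that every $w>0$ with $\sum_{i\in I_j}w_i\le n_j$ and $-\sum_i\log w_i\le y$ satisfies
$$U_h(w)\ge U-\hat\sigma_{\bar n}\sqrt{2y}-yq^*/\Lambda . \tag{A.2}$$
The event in the corollary then implies $\ell\ge y$, and (2.5) applies.

For $i\in I_j$ put $b_i=(s_j/n_j)(q_i-U)$. Then $b_i\le\beta:=(q^*-U)/\Lambda$ and $V:=\sum_ib_i^2\le\hat\sigma_{\bar n}^2$. We have $w_S\ge1+\sum_{i\in S}\log w_i$, and $\sum_{i\in I_j}\log w_i\le0$ for each $j$. Since $h\ge0$,
$$U_h(w)\ge U+\sum_ib_i\log w_i-Uy/\Lambda .$$

If $V=0$, this proves (A.2). Otherwise, for $z<1$ and $u>0$,
$$z\log u+(u-1-\log u)\ge-\{(1-z)\log(1-z)+z\}\ge-\frac{z^2}{2(1-z_+)} .$$
Apply this with $z=\lambda b_i$ and $u=w_i$, and use $\sum_i(w_i-1-\log w_i)\le y$. For $\lambda>0$ with $\lambda\beta<1$,
$$\sum_ib_i\log w_i\ge-\frac y\lambda-\frac{\lambda V}{2(1-\lambda\beta)} .$$
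With $1/\lambda=\beta+\sqrt{V/(2y)}$, the right side equals $-\beta y-\sqrt{2Vy}$. This proves (A.2). ∎

### A.4. Proof of Theorem 2.2

We may assume $\theta=0$ and $\|h\|_p=1$. Put
$$y=x^2/2,\qquad \varepsilon=x^pn^{1-p/2}+xn^{-1/2},$$
omitting the first term of $\varepsilon$ if $p=\infty$. By the convexity of $D$ and the continuity of $U_h$,
$$R\ge x\iff U_h(w)>0\ \text{ for all } w\in[0,2]^I \text{ with } D(w)<y . \tag{A.3}$$

Three parameters are fixed in turn: a large $K$ depending on $s$, a small $\eta$ depending on $K,s,A$, and finally a small $c$. Taking $c$ small makes $\varepsilon$ small and $n$ large. Constants $C_0$ depend only on $s$ and $A$. Constants $C$ may also depend on $p,x_0,K$ and $\eta$.

Write $n(i)=n_j$ for $i\in I_j$, and $\pi_T=\prod_{i\in T}n(i)^{-1}$. The proportion of sets $S\in\mathcal S$ containing $T$ is at most $s^{|T|}\pi_T$. Moreover,
$$\sum_{|T|=d}\pi_T\le2^d,\qquad\sum_{|T|=d}\pi_T^2\le(2/n)^d . \tag{A.4}$$

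**Step 1: truncation and change of measure.** Let $B=\eta\sqrt n/x$, which is at least $\eta/c$. Write $h=k+e$, where $k$ is $h1\{|h|\le B\}$ minus its mean. Then
$$|k|\le2B,\qquad\|k\|_p\le2,\qquad\mathbb E|e|\le2B^{1-p},\qquad\mathbb Ee^2\le B^{2-p},$$
and $e=0$ if $p=\infty$.

For $i\in I_j\cap S$, put $a_i=(s_j/n_j)\mathbb E\{k(Z_S)\mid Z_i\}$. By (2.3), $\sum_i\mathbb Ea_i^2\ge1/(2A^2n)$ when $c$ is small. Set $t_i=\lambda a_i$. For $0\le\lambda\le3Ax\sqrt n$ we have $|t_i|\le C_0\eta\le1/4$. By continuity, we can choose $\lambda$ in this interval so that
$$\sum_i\mathbb E(1+t_i)\log(1+t_i)=y .$$
Use $|t_i|^3\le|t_i|^{p\wedge3}$ and Taylor's formula. With $\kappa=\sum_i\mathbb E|t_i|^3$, we obtain
$$\frac{\lambda B}{n}\le C_0\eta,\qquad\lambda\mathbb E|e|\le C\varepsilon,\qquad\kappa\le Cx^2\varepsilon,\qquad\sum_i\mathbb Et_i^2=x^2+O(\kappa). \tag{A.5}$$

Let $L=\sum_i\log(1+t_i)$ and $dQ=e^L\,d\mathbb P$. The observations remain independent under $Q$. The variable $L$ has $Q$-mean $y$ and $Q$-variance $v^2=x^2\{1+O(\varepsilon)\}$. Its Berry–Esseen error is at most $C\kappa/x^3\le C\varepsilon/x$. Hence
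$$\mathbb P(L\ge y)=e^{-y}\big[e^{v^2/2}\{1-\Phi(v)\}+O(\varepsilon/x)\big]=\{1-\Phi(x)\}\{1+O(\varepsilon)\}. \tag{A.6}$$
Here we used $1-\Phi(x)\asymp e^{-y}/x$, and the fact that the derivative of $e^{v^2/2}\{1-\Phi(v)\}$ is $O(v^{-2})$.

Split each sample as evenly as possible among $s+1$ blocks $J_0,\dots,J_s$. The part of $L$ coming from any one block has variance of order $x^2$. By the Berry–Esseen theorem, conditionally on the observations outside a given block,
$$Q(u\le L\le u+z\mid\cdot)\le C(z+\varepsilon)/x\qquad(u\in\mathbb R,\ z\ge0). \tag{A.7}$$
Every set $T$ with $|T|\le s$ misses some block. Assign each such $T$ to one block that it misses.

**Step 2: four remainders.** Put $w_i^0=1/(1+t_i)$ and $\Psi(w)=D(w)+\lambda U_k(w)$. Define
$$\Delta=\Psi(w^0)-L,\qquad\gamma=\nabla\Psi(w^0),\qquad\xi=D(w^0)-y,$$
$$\Gamma=\min_{\mathcal K\subseteq I}\big\{|\mathcal K|+\lambda U_{|e|}(\mathbf 1_{I\setminus\mathcal K})\big\}.$$
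Let $\psi(z)=\min(z^2/y,|z|)$. We claim that
$$\Delta=\sum_b\Delta_b,\qquad\gamma=\sum_b\gamma_b,\qquad\xi=\sum_b\xi_b,\qquad\Gamma\le\sum_b\Gamma_b,$$
where the terms indexed by $b$ do not involve block $J_b$, and
$$\mathbb E_Qe^{KW}\le1+C\varepsilon\quad\text{for each }W\in\{|\Delta_b|,\ |\gamma_b|^2,\ \psi(\xi_b),\ \Gamma_b\}. \tag{A.8}$$

*The terms $\Delta$ and $\gamma$.* Direct calculation gives
$$\Delta=\lambda\Big\{U_k(w^0)-\sum_iw_i^0a_i\Big\},\qquad\gamma_i=\lambda\{\partial_iU_k(w^0)-a_i\}.$$
Multiplying the $Q$-law of $Z_i$ by $w_i^0$ returns its original law. Therefore, under $Q$, the statistic $U_k(w^0)$ has mean zero and linear projection $\sum_iw_i^0a_i$. Likewise $\mathbb E_Q(\gamma_i\mid Z_i)=0$. The Hoeffding decomposition under $Q$ yields
$$\Delta=\lambda\sum_{2\le|T|\le s}f_T,\qquad\gamma_i=\lambda\sum_{T\not\ni i,\ 1\le|T|<s}f_{i,T}.$$
Each $f_T$ is completely degenerate in $Z_T$, with $\|f_T\|_\infty\le C_0B\pi_T$ and $\|f_T\|_2\le C_0\pi_T$. Given $Z_i$, each $f_{i,T}$ is completely degenerate in $Z_T$. It obeys the same two norm bounds with $\pi_{T\cup\{i\}}$ in place of $\pi_T$. Define $\Delta_b$ and $\gamma_b$ by retaining the terms whose set $T$, respectively $T\cup\{i\}$, is assigned to $J_b$.

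For martingale differences and $q\ge2$, one has $\|\sum d_l\|_q^2\le(q-1)\sum\|d_l\|_q^2$ [Rio (2009)]. Group a completely degenerate sum of order $d$ by its largest index and iterate. This gives
$$\Big\|\sum_Tf_T\Big\|_q\le q^{d/2}\Big(\sum_T\|f_T\|_q^2\Big)^{1/2}.$$
By (A.4) and the trivial supremum bound, the order-$d$ part of $\Delta_b$ has $L^q$ norm at most $C_0\lambda B\min(1,q/n)^{d/2}$. The same holds for the $i$th coordinate of $\gamma_b$, with an extra factor $1/n(i)$.

Since $d\ge2$ for $\Delta_b$ and $d\ge1$ for $\gamma_b$, (A.5) gives
$$\|\Delta_b\|_q\le C_0\eta q,\qquad\big\||\gamma_b|^2\big\|_q\le C_0\eta^2q .$$
For small $\eta$, both $|\Delta_b|$ and $|\gamma_b|^2$ therefore have bounded exponential moments of order $4K$. By orthogonality,
$$\mathbb E_Q\Delta_b^2+\mathbb E_Q|\gamma_b|^2\le C\lambda^2/n^2\le C\varepsilon^2 .$$
Now $e^{KW}-1\le KWe^{KW}$ and the Cauchy–Schwarz inequality prove (A.8) for these two terms.

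*The term $\xi$.* Since $\mathbb E_Qw_i^0=1$, we have $\mathbb E_QD(w^0)=y$. Let $\xi_b$ be the sum of the centered variables $\rho(w_i^0)$ over those $i$ for which $\{i\}$ is assigned to $J_b$. The summands are independent and bounded by $C_0\eta^2$. Their total variance is at most $C\kappa\le C\varepsilon y$, so $\mathbb E_Q\psi(\xi_b)\le C\varepsilon$.

For $u\ge1$, put $z=\max(\sqrt{uy},u)$ and $\tau=(K+2)u/z$. Then $\tau\le K+2$ and $\tau^2\le(K+2)^2u/y$. For small $\eta$, it follows that $\mathbb E_Qe^{\pm\tau\xi_b}\le e^{C\varepsilon u}$. Thus, for small $c$,
$$Q\{\psi(\xi_b)>u\}=Q(|\xi_b|>z)\le\frac{e^{C\varepsilon u}-1}{\cosh\{(K+2)u\}-1}\le C\varepsilon u\,e^{-(K+1)u}.$$
Integrating proves (A.8) for $\psi(\xi_b)$.

*The term $\Gamma$.* Define $\Gamma_b$ as $\Gamma$, but using only the sets $S$ assigned to $J_b$. Taking the union of the minimizing sets gives $\Gamma\le\sum_b\Gamma_b$.

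Let $K'=Ke^{s(K+1)}$. Given any $w>0$, take $\mathcal K=\{i:w_i<e^{-K-1}\}$. Each $i\in\mathcal K$ has $w_i-1-\log w_i\ge K$, and each $S$ disjoint from $\mathcal K$ has $w_S\ge e^{-s(K+1)}$. Hence
$$K\Gamma\le\inf_{w>0}\Big\{\sum_i(w_i-1-\log w_i)+K'\lambda U_{|e|}(w)\Big\}.$$
Lemma A.1 gives
$$\mathbb E_Qe^{K\Gamma}\le\exp(K'\lambda\mathbb E_Q|e|)\le1+C\varepsilon .$$
As $\Gamma_b\le\Gamma$, this completes the proof of (A.8).

The last two arguments also apply under $\mathbb P$, to $D(w^0)-\mathbb ED(w^0)$ and to $\Gamma$. Moreover, $\mathbb ED(w^0)=y+O(\varepsilon y)$. For $K\ge3200$, Markov's inequality applied to $e^{KW}-1$ shows that the event
$$\mathcal G=\{|\xi|\le y/20,\ \Gamma\le y/20\}$$
satisfies
$$\mathbb P(\mathcal G^c)\le C\varepsilon e^{-2y}. \tag{A.9}$$

**Step 3: two deterministic comparisons.** On $[0,2]^I$, the Hessian of $\lambda U_k$ has entries bounded by $C_0\lambda B/\{n(i)n(l)\}$. Its operator norm is therefore at most $C_0\eta\le1/8$. So the Hessian of $\Psi$ has eigenvalues in $[1/8,5]$, and
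$$L+\Delta-4|\gamma|^2\le\Psi(w)\le L+\Delta+|\gamma|^2+3|w-w^0|^2 . \tag{A.10}$$

(a) Put $W^+=|\Delta|+4|\gamma|^2+2^s\lambda U_{|e|}(\mathbf 1)$. By (A.10),
$$\min_{w\in[0,2]^I}\{D(w)+\lambda U_h(w)\}\ge L-W^+ . \tag{A.11}$$
In view of (A.3), $L\ge y+W^+$ implies $R\ge x$.

(b) Suppose that $R\ge x$ and that $\mathcal G$ occurs. Let $\mathcal K$ attain the minimum defining $\Gamma$. For $|u|\le1/2$, define $w(u)\in[0,2]^I$ by
$$w_i(u)=0\quad(i\in\mathcal K),\qquad w_i(u)=w_i^0+u(w_i^0-1)\quad(i\notin\mathcal K).$$
The function $f(u)=\sum_{i\notin\mathcal K}\rho\{w_i(u)\}$ extends convexly to $[-1,1/2]$, with $f(-1)=0$. On $\mathcal G$ we have $f(0)\ge y/2$. Thus $f$ is strictly increasing, with $|f(u)-f(0)|\ge|u|y/2$.

Also $D(w(u))=f(u)+\rho(0)|\mathcal K|$, and
$$|D(w(0))-y|\le|\xi|+2\Gamma\le3y/20 .$$
Hence $D(w(u))=y$ for some $u$ with $|u|\le2(|\xi|+2\Gamma)/y$. Fix this $u$ and write $w=w(u)$. By (A.3) and continuity from the left, $U_h(w)\ge0$. Therefore
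$$y\le\Psi(w)+\lambda U_e(w)\le\Psi(w)+2^s\Gamma .$$
Since $\rho(z)\ge(z-1)^2/8$, on $\mathcal G$ we have
$$|w-w^0|^2\le8u^2D(w^0)+4\Gamma\le C_1\{\psi(\xi)+\Gamma\}$$
for an absolute constant $C_1$. Together with (A.10), this gives
$$L\ge y-W^-,\qquad W^-=C_2\{|\Delta|+|\gamma|^2+\psi(\xi)+\Gamma\},$$
where $C_2$ depends only on $s$.

**Step 4: conclusion.** By Step 2, $W^\pm\le\max_bW_b^\pm$ for nonnegative variables $W_b^\pm$ that do not involve block $J_b$ and satisfy
$$\mathbb E_QW_b^+\le C\varepsilon,\qquad\mathbb E_Qe^{2W_b^-}\le1+C\varepsilon .$$
For $W^+$ we also split $U_{|e|}(\mathbf 1)$ by assigned blocks and use (A.5). For $W^-$ we use $\psi(\sum_b\xi_b)\le(s+1)^2\sum_b\psi(\xi_b)$ and the convexity of the exponential. This requires only that $K$ be large in terms of $s$.

Conditioning outside $J_b$ and applying (A.7), we obtain
$$\mathbb P(y\le L\le y+W^+)\le\frac{Ce^{-y}}x\sum_b\mathbb E_Q(W_b^++\varepsilon)\le\frac{C\varepsilon e^{-y}}x,$$
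$$\mathbb P(y-W^-\le L\le y)\le\frac{Ce^{-y}}x\sum_b\mathbb E_Q\{e^{W_b^-}(W_b^-+\varepsilon)\}\le\frac{C\varepsilon e^{-y}}x .$$
With Step 3 and (A.9), these bounds give
$$\mathbb P\big(\{R\ge x\}\,\triangle\,\{L\ge y\}\big)\le C\varepsilon\{1-\Phi(x)\}. \tag{A.12}$$
The stated error bound follows from (A.6).

For $0\le x\le x_0$, we have $\mathbb P(R\ge x_0)\le\mathbb P(R\ge x)\le1-\mathbb P(R\le-x_0)$. Apply the bound to $h$ and to $-h$, let $n\to\infty$, and then let $x_0\downarrow0$. This proves the uniform convergence. ∎

### A.5. Proofs of Proposition 2.1 and the remarks

*Proof of Proposition 2.1.* Write $p_t=\mathbb P(Z=t)$. Both $\sum p_tt^p$ and $\sum p_t^2t^{2p}$ are finite, so $\mathbb E|h|^p<\infty$. Each projection equals $t+\mathbb EZ-t^2p_t$, which is not constant.

Call the samples $(X_i)$ and $(Y_j)$, and condition on $X_1=Y_1=n$. This event has probability of order $n^{-2p-4}$. With conditional probability tending to $1$, no other observation equals $n$.

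The two special observations then add $1+1-1=1$ to $U$, so $U\to\theta+1$ in probability. The pseudo-value of $X_1$ is $n+\bar Y-n=\bar Y=O_P(1)$. For $i\ge2$, the pseudo-value is bounded in absolute value by
$$X_i+\bar Y+\frac{X_i^2}{n}\sum_{j\ge2}1\{Y_j=X_i\}.$$
By Jensen's inequality, the last term has second moment at most $\sum p_t^2t^4<\infty$. The second sample is symmetric. Hence $\hat\sigma_{\bar n}=O_P(n^{-1/2})$ conditionally, and the lower bound follows. The final claim uses $1-\Phi(x)\le e^{-x^2/2}$. ∎

*Proof of Remark 2.1.* Fix $x>0$. By (A.5), $\lambda\sigma_{\bar n}\to x$ and $L=\lambda\sum_ia_i-y+o_P(1)$. Also $\sum_ia_i/\sigma_{\bar n}=\hat U+o_P(1)$. Hence $L-y=x(\hat U-x)+o_P(1)$.

By (A.12), the events $\{R\ge x\}$ and $\{\hat U\ge x\}$ differ with probability tending to $0$. The same holds for negative thresholds. Since $\hat U$ is tight, $R-\hat U\to0$ in probability. ∎

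*Proof of Remark 2.2.* Take $n_1=n_2=n$, $h(x;y)=x+y$ and $\delta=n^{1/p-1}$. Let $Y$ be a random sign. Let $X$ equal $-(n-1)\delta$ with probability $1/n$, and $\delta$ plus a random sign otherwise. Then $\theta=0$, and (2.3) holds with $A$ depending only on $p$.

With probability at least $1/4$, no $X_i$ takes the first value. Conditionally on this event, $h=h^0+\delta$, where $h^0$ is a sum of two independent random signs.

Fix $M>0$, and let $\lambda\asymp x\sqrt n$ be given by Step 1 for $h^0$, with $p=\infty$ and level $y-M$. By (A.6), (A.11) and Step 4, the event
$$\min_w\{D(w)+\lambda U_{h^0}(w)\}\ge y-M$$
has probability at least $\{1-o(1)\}e^M\{1-\Phi(x)\}$.

If $D(w)<y=o(n)$, the average of the products $w_S$ is at least $1/2$. So if also $U_h(w)\le0$, the event above gives $D(w)\ge y-M+\lambda\delta/2$. This exceeds $y$ for large $n$, because $\lambda\delta\to\infty$. By (A.3), the event therefore implies $R\ge x$. The lower limit of the ratio is at least $e^M/4$, and $M$ is arbitrary. ∎

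### A.6. Proofs for Section 3

*Proof of Theorem 3.1.* Let $N_k\ge1$ be the number of rejections when $\hat p_k$ is replaced by $0$. Hypothesis $k$ is rejected exactly when $\hat p_k\le\alpha N_k/m$, and in that case there are $N_k$ rejections. Since $N_k$ is independent of $\hat p_k$,
$$\mathrm{FDR}=\sum_{k\text{ null}}\mathbb E\big[N_k^{-1}\,\mathbb P(\hat p_k\le\alpha N_k/m\mid N_k)\big].$$
The levels $\alpha N_k/m$ correspond to thresholds between $\Phi^{-1}(1-\alpha/2)>0$ and $\sqrt{2\log(m/\alpha)}$. Apply Theorem 2.2 to both tails. ∎

*Proof of Theorem 3.2.* Every rejected hypothesis has $\mathcal E_k\ge m/(\alpha\hat k)$. The false discovery proportion is therefore at most $(\alpha/m)\sum_{k\text{ null}}\mathcal E_k$. Theorem 2.3 gives (i).

For (ii), put $y=(1+\delta)\log m$ and drop the index $k$. For large $n$, $\ell(\theta^0)\ge y$ implies $\mathcal E\ge m/\alpha$, and hence rejection.

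Replace $h$ by $h\wedge B$, which can only decrease $\ell$. Take $B=\eta_n\sqrt{n/y}$. By uniform integrability, $\eta_n$ may tend to $0$ so slowly that $B\to\infty$ and $\mathbb E(h-B)_+=o(\sqrt{y/n})$. For the truncated kernel,
$$U=\theta+o_P(\sqrt{y/n}),\qquad yq^*/\Lambda=o(\sqrt{y/n}),\qquad\hat\sigma_{\bar n}/\sigma_{\bar n}\to1\ \text{ in probability}.$$
The last statement holds because each $q_i$ differs from the corresponding projection by $O(n^{-1/2})$ in $L^2$. The weak law for uniformly integrable arrays then applies to the squared projections.

By (A.2), all weights of cost at most $y$ satisfy
$$U_h(w)\ge\theta-\{\sqrt{1+\delta}+o_P(1)\}\,\sigma_{\bar n}\sqrt{2\log m}.$$
The right side exceeds $\theta^0$ with probability tending to $1$, uniformly over the features considered. Thus $\ell(\theta^0)\ge y$ with probability tending to $1$. ∎

## References

Arcones, M. A. (1995). A Bernstein-type inequality for $U$-statistics and $U$-processes. *Statist. Probab. Lett.* **22**.

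Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: A practical and powerful approach to multiple testing. *J. R. Stat. Soc. Ser. B* **57**.

Chang, J., Shao, Q.-M. and Zhou, W.-X. (2016). Cramér-type moderate deviations for Studentized two-sample $U$-statistics with applications. *Ann. Statist.* **44**.

*Cramér-type moderate deviations for high-dimensional U-statistics* (2026). arXiv:2612.09435.

Fan, J., Hall, P. and Yao, Q. (2007). To how many simultaneous hypothesis tests can normal, Student's $t$ or bootstrap calibration be applied? *J. Amer. Statist. Assoc.* **102**.

Gao, L., Shao, Q.-M. and Shi, J. (2022). Refined Cramér-type moderate deviation theorems for general self-normalized sums with applications to dependent random variables and winsorized mean. *Ann. Statist.* **50**.

Gurvits, L. (2008). Van der Waerden/Schrijver–Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: One theorem for all. *Electron. J. Combin.* **15**.

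Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. *Ann. Math. Statist.* **19**.

Janson, S. and Ruciński, A. (2004). The deletion method for upper tail estimates. *Combinatorica* **24**.

Jing, B.-Y., Shao, Q.-M. and Wang, Q. (2003). Self-normalized Cramér-type large deviations for independent random variables. *Ann. Probab.* **31**.

Jing, B.-Y., Yuan, J. and Zhou, W. (2009). Jackknife empirical likelihood. *J. Amer. Statist. Assoc.* **104**.

Lai, T. L., Shao, Q.-M. and Wang, Q. (2011). Cramér type moderate deviations for Studentized $U$-statistics. *ESAIM Probab. Stat.* **15**.

Liu, W. and Shao, Q.-M. (2014). Phase transition and regularized bootstrap in large-scale $t$-tests with false discovery rate control. *Ann. Statist.* **42**.

Maurer, A. (2019). A Bernstein-type inequality for functions of bounded interaction. *Bernoulli* **25**.

Maurey, B. (1991). Some deviation inequalities. *Geom. Funct. Anal.* **1**.

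Ming, J., Ramdas, A., Shen, Y., Wang, R. and Waudby-Smith, I. (2026). A triply efficient finite-sample confidence interval for bounded means. arXiv:2607.18661.

Mykland, P. A. (1999). Bartlett identities and large deviations in likelihood theory. *Ann. Statist.* **27**.

Owen, A. B. (2001). *Empirical Likelihood*. Chapman & Hall/CRC.

Peel, T., Anthoine, S. and Ralaivola, L. (2010). Empirical Bernstein inequalities for $U$-statistics. *Adv. Neural Inf. Process. Syst.* **23**.

Rio, E. (2009). Moment inequalities for sums of dependent random variables under projective conditions. *J. Theoret. Probab.* **22**.

Shao, Q.-M. and Zhou, W.-X. (2016). Cramér type moderate deviation theorems for self-normalized processes. *Bernoulli* **22**.

Vandemaele, M. and Veraverbeke, N. (1985). Cramér type large deviations for Studentized $U$-statistics. *Metrika* **32**.

Vlassis, N. and Thomas, P. S. (2026). An exact distribution-free test for means of nonnegative random variables. arXiv:2607.08415.

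Wang, Q. (2011). Refined self-normalized large deviations for independent random variables. *J. Theoret. Probab.* **24**.

Wang, R. and Ramdas, A. (2022). False discovery rate control with e-values. *J. R. Stat. Soc. Ser. B* **84**.

Wood, A. T. A., Do, K.-A. and Broom, B. M. (1996). Sequential linearization of empirical likelihood constraints with application to $U$-statistics. *J. Comput. Graph. Statist.* **5**.
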